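\documentclass[12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}
\hypersetup{allcolors=blue}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\idty}{\mathbf{1}}

\begin{document}

\title[Velocity bounds in a periodic field]{A short proof of exponential velocity bounds for quantum walks in periodic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study quantum walks of CMV type on $\Z$, with transmission parameter $t\in[0,1]$, in a field given by the powers of a primitive $n$-th root of unity. Abdul-Rahman and Stolz proved that their asymptotic velocity is at most $(4t)^n$. We give a short algebraic proof of this theorem, with the better bound $2t^n$. The walk is a product of two unitaries that commute up to the root of unity. The binomial theorem for such operators yields a closed formula for $n$ steps of the walk, from which the bound can be read off.
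\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Quantum walks serve as building blocks of quantum algorithms, see e.g.\ \cite{Portugal}, and they are among the simplest models in which the effect of interference on transport can be analyzed rigorously. This note concerns a walker on $\Z$ with a two-dimensional spin. In each time step the spin is rotated, the walker hops in a direction determined by the spin, and a field multiplies the state by a local phase. One step is thus a unitary operator
\begin{equation}
U=\D VW,
\end{equation}
where $\D$ is diagonal and $VW$ is a five-diagonal matrix of CMV type \cite{CMV} whose hopping strength is a parameter $t\in[0,1]$. Such models go back to \cite{BB,BHJ}.

Without a field the motion is ballistic for $t>0$, see e.g.\ \cite{AVWW}, while random fields lead to dynamical localization \cite{HJS}. Periodic walks are again ballistic \cite{DFO}, but they can be very slow. Abdul-Rahman and Stolz \cite{AS} showed that if the entries of $\D$ are the successive powers of a primitive $n$-th root of unity, then the velocity is at most $(4t)^n$, and they conjectured that the true order is $t^n$. Their proof expands $U^n$ in noncommutative elementary symmetric polynomials and shows, by a double induction, that those of low order are scalars.

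The conjecture was settled by Abdul-Rahman, Cedzich, Stolz and Werner \cite{ACSW}, who found that the maximal velocity is exactly $t^n$. They use an even--odd decomposition of the lattice (``sieving'') to realize $U$ as a direct summand of the square of an electric shift-coin walk. They then pass to Fourier space and obtain the dispersion relation from a trace formula of Cedzich et al.\ \cite{CRWAGW}, which has separate odd and even cases. Finally, they identify the velocity with the largest group velocity and compute this maximum. The same trace formula underlies the optimal Lieb--Robinson bounds of \cite{ACS}. For walks with general periodic coins see \cite{AJO}.

Here we prove the theorem of \cite{AS}, in its operator norm form and with $2t^n$ in place of $(4t)^n$, from the single identity
\begin{equation}\label{eq:intro}
U^n=\idty-t^n\big(R^n+(-L)^n\big),
\end{equation}
where $R$ and $L$ are unitaries that move the walker by at most one site. The identity comes from Potter's binomial theorem \cite{Potter,HMS} for operators that commute up to a root of unity, whose short proof we include. The argument needs no Fourier transform, dispersion relation or induction, and it treats odd and even $n$ alike.

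Several ideas are borrowed. The reduction to one period is taken from \cite{AS}. The factorization $U=LR$ is a variant of the sieving in \cite{ACSW}, and \eqref{eq:intro} is an operator form of the revival estimates in \cite{CRWAGW,ACSW}. The cyclic symmetry used to prove Potter's theorem also drives the trace formula in \cite{CRWAGW}. What appears to be new is the observation that each basis vector is an eigenvector of a linear combination of $L$, $U$ and $R$, to which Potter's theorem applies.

Section \ref{sec:setup} describes the model. Section \ref{sec:main} states the velocity bound and reduces it to one period of the walk. Section \ref{sec:period} deduces the bound for one period from \eqref{eq:intro}, and Section \ref{sec:proof} proves \eqref{eq:intro}. Appendix \ref{app:exact}, which is not needed for the main theorem, shows that the same identity also gives the exact velocity found in \cite{ACSW}.

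\section{General setup}\label{sec:setup}

The Hilbert space is $\mathcal{H}=\C^2\otimes\ell^2(\Z)$, with orthonormal basis
\begin{equation}
\delta_{2j}=|\uparrow\rangle\otimes|j\rangle,\qquad \delta_{2j+1}=|\downarrow\rangle\otimes|j\rangle,\qquad j\in\Z.
\end{equation}
Thus $\delta_k$ sits at the site $\lfloor k/2\rfloor$. Fix $t\in[0,1]$ and let $r=\sqrt{1-t^2}$. The \emph{coin} $W$ and the \emph{conditional shift} $V$ are
\begin{equation}\label{def:WV}
W=\bigoplus_{j\in\Z}\begin{pmatrix} r&t\\-t&r\end{pmatrix}_{2j,\,2j+1},
\qquad
V=\bigoplus_{j\in\Z}\begin{pmatrix} r&t\\-t&r\end{pmatrix}_{2j-1,\,2j},
\end{equation}
where the subscripts indicate the two basis vectors on which a block acts. Fix also an integer $n\geq1$ and a primitive $n$-th root of unity $\alpha$. The \emph{periodic field} and the walk are
\begin{equation}\label{def:U}
\D\delta_k=\alpha^k\delta_k,\qquad U=\D VW.
\end{equation}
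These are the operators $\D_n$ and $U_{t,n}$ of \cite{AS}. A constant phase in front of $\D$ would affect none of the quantities in Theorem \ref{thm:main}.

Let $T$ be the shift $T\delta_k=\delta_{k+1}$. We need only two facts about $V$ and $W$:
\begin{equation}\label{eq:VW}
V=TWT^{-1}=T^{-1}WT,\qquad V-W^{-1}=t\,(T^{-1}-T).
\end{equation}
Both are visible in \eqref{def:WV}. For the second, note that the diagonal entries $r$ cancel, while the off-diagonal entries of $V$ and $-W^{-1}$ together fill the superdiagonal with $t$ and the subdiagonal with $-t$.

\section{Main results}\label{sec:main}

As in \cite{AS}, the position operator measures the distance from the origin, and $\tau_N$ denotes the Heisenberg evolution:
\begin{equation}
X\delta_k=\big|\lfloor k/2\rfloor\big|\,\delta_k,\qquad \tau_N(X)=U^{-N}XU^N.
\end{equation}
For a unit vector $\Psi_0=\varphi\otimes|0\rangle$, the \emph{asymptotic velocity} is
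\begin{equation}
v_U=\limsup_{N\to\infty}\frac1N\langle\Psi_0,\tau_N(X)\Psi_0\rangle .
\end{equation}
Commutators of $X$ with banded operators are computed on finitely supported vectors and extended by continuity.

\begin{thm}\label{thm:main}
For all $t\in[0,1]$ and all integers $n,N\geq1$,
\begin{equation}\label{eq:finite}
\|\tau_N(X)-X\|\leq 2t^nN+2(n-1).
\end{equation}
Consequently,
\begin{equation}\label{eq:main}
v_U\leq\limsup_{N\to\infty}\frac1N\|\tau_N(X)-X\|\leq 2t^n\leq(4t)^n.
\end{equation}
\end{thm}

The bound $(4t)^n$ in \eqref{eq:main} is the main theorem of \cite{AS}. Given $v_0>0$, any $n$ with $2\cdot4^{-n}\leq v_0$ yields $v_U\leq v_0$ for all $t\in(0,1/4)$ at once.

We estimate commutators by the Leibniz rule, which for banded unitaries $A_1,\dots,A_m$ gives
\begin{equation}\label{eq:Leibniz}
\|[X,A_1\cdots A_m]\|\leq\sum_{i=1}^m\|[X,A_i]\|.
\end{equation}
The coin $W$ and all diagonal operators commute with $X$. Also $\|[X,T^{\pm1}]\|\leq1$, because neighboring diagonal entries of $X$ differ by at most one. In particular, $U=\D\,TWT^{-1}W$ satisfies $\|[X,U]\|\leq2$.

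The proof of Theorem \ref{thm:main} has two steps.

\smallskip
\noindent\emph{Step 1: (One period)} In Sections \ref{sec:period} and \ref{sec:proof} we show that
\begin{equation}\label{eq:step1}
\|[X,U^n]\|\leq 2n\,t^n.
\end{equation}

\noindent\emph{Step 2: (All times)} Write $N=nq+s$ with $0\leq s<n$. By \eqref{eq:Leibniz} and \eqref{eq:step1},
\begin{equation}
\|\tau_N(X)-X\|=\|[X,U^N]\|\leq q\,\|[X,U^n]\|+s\,\|[X,U]\|\leq 2t^nN+2(n-1).
\end{equation}
This is \eqref{eq:finite}, and \eqref{eq:main} follows because $X\Psi_0=0$.

\section{An upper bound for one period of the walk}\label{sec:period}

Define the unitary operators
\begin{equation}\label{def:LR}
E\delta_k=\alpha^{\lfloor k/2\rfloor}\delta_k,\qquad L=ET^{-1}W,\qquad R=ETW.
\end{equation}
We think of $L$ and $R$ as half steps of the walk, to the left and to the right.

\begin{thm}\label{thm:identity}
We have $U^n=\idty-t^n\big(R^n+(-L)^n\big)$.
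\end{thm}

Since $E$ and $W$ commute with $X$, both $\|[X,R]\|$ and $\|[X,L]\|$ are at most one. Theorem \ref{thm:identity} and \eqref{eq:Leibniz} therefore give
\begin{equation}
\|[X,U^n]\|\leq t^n\big(\|[X,R^n]\|+\|[X,L^n]\|\big)\leq 2n\,t^n,
\end{equation}
which is \emph{Step 1}.

\section{A proof of Theorem \ref{thm:identity}}\label{sec:proof}

The first lemma expresses the walk and the field through the half steps.

\begin{lem}\label{lem:half}
We have
\begin{equation}\label{eq:half}
U=LR=\alpha RL\qquad\text{and}\qquad \D=U+t\,(\alpha R-L)E.
\end{equation}
\end{lem}

\begin{proof}
The relation $\lfloor k/2\rfloor+\lfloor (k+1)/2\rfloor=k$ gives $ET^{-1}E=\D T^{-1}$ and $\alpha ETE=\D T$. Multiply on the right by $W$, which commutes with $E$, to get
\[
LE=\D T^{-1}W,\qquad \alpha RE=\D TW.
\]
Now \eqref{eq:VW} yields
\begin{gather*}
LR=\D\,T^{-1}WT\,W=U,\qquad \alpha RL=\D\,TWT^{-1}\,W=U,\\
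U+t\,(\alpha R-L)E=\D\,(V+tT-tT^{-1})\,W=\D.\qedhere
\end{gather*}
\end{proof}

The second lemma is Potter's theorem \cite{Potter}, with a standard proof. See \cite{HMS} for its history.

\begin{lem}\label{lem:Potter}
If bounded operators $A$ and $B$ satisfy $AB=\alpha BA$, then $(A+B)^n=A^n+B^n$.
\end{lem}

\begin{proof}
Expand $(A+B)^n=\sum_{m=0}^nP_m$, where $P_m$ is the sum of all words with $m$ letters $B$ and $n-m$ letters $A$. In each such word, commute the first letter to the end. This produces the factor $\alpha^m$ if the letter is $A$, and the factor $\alpha^{-(n-m)}=\alpha^m$ if it is $B$. The move permutes the words, so $P_m=\alpha^mP_m$. Hence $P_m=0$ for $0<m<n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:identity}]
Fix $k\in\Z$ and let $c=t\alpha^{\lfloor k/2\rfloor}$, so that $c^n=t^n$. The second relation in \eqref{eq:half}, applied to $\delta_k$, reads
\begin{equation}\label{eq:eigen}
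(-cL+U+c\alpha R)\,\delta_k=\alpha^k\delta_k.
\end{equation}
The first relation in \eqref{eq:half} gives
\[
LU=\alpha UL,\qquad LR=\alpha RL,\qquad UR=\alpha RU.
\]
So Lemma \ref{lem:Potter} applies to the pair $-cL$, $U+c\alpha R$, and again to the pair $U$, $c\alpha R$. Taking the $n$-th power in \eqref{eq:eigen}, we obtain
\[
\big(t^n(-L)^n+U^n+t^nR^n\big)\,\delta_k=\delta_k .
\]
The operator on the left does not depend on $k$, so it is the identity.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\appendix

\section{The exact velocity}\label{app:exact}

The value $t^n$ in \cite[Theorem 2.1(a)]{ACSW} refers to the signed position operator $Q\delta_k=\lfloor k/2\rfloor\delta_k$. We recover it here from Theorem \ref{thm:identity}.

\begin{prop}
Let $t\in[0,1)$. Then $\frac1N(\tau_N(Q)-Q)$ converges in norm to an operator of norm $t^n$. In particular, $v_U\leq t^n$.
\end{prop}

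\begin{proof}
Put $S=T^2$, $G=(-L)^n$ and $Y=U^n$. By \eqref{def:LR}, $R=LS$ and $LS=\alpha SL$, so $G$ commutes with $S$. Whenever $AB=\alpha BA$, reordering gives $(AB)^n=\alpha^{-n(n-1)/2}A^nB^n=(-1)^{n-1}A^nB^n$. Applied to $R=LS$ and $U=LR$, this shows that $R^n=-GS^n$ and $Y=G^2S^n$. Theorem \ref{thm:identity} becomes
\begin{equation}\label{eq:Y}
Y=\idty-t^nG(\idty-S^n).
\end{equation}
Since $[Q,S]=S$, the bounded operator $J=G^{-1}[Q,G]+n/2$ commutes with $S$, and
\[
[Q,G]=G\Big(J-\frac n2\Big),\qquad [Q,GS^n]=GS^n\Big(J+\frac n2\Big),\qquad
Z_q:=\tau_{nq}(Q)-Q=\sum_{m=0}^{2q-1}G^{-m}JG^m .
\]
Take the commutator of $Q$ with \eqref{eq:Y} and use $[Q,Y]=YZ_1$. After cancelling $YJ$ on both sides, this gives
\[
J+YG^{-1}JG=\frac n2\,t^n\,G(\idty+S^n).
\]
Conjugating by $G^m$ and summing over $0\leq m<2q$, we find
\begin{equation}\label{eq:sum}
\big\|(\idty+Y)Z_q-nq\,t^nG(\idty+S^n)\big\|\leq2\|J\|.
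\end{equation}

Write $|A|^2=A^*A$ and $P=|\idty-S^n|^2$. The spectrum of $P$ is $[0,4]$. By \eqref{eq:Y} and the parallelogram law, $|\idty+Y|^2=4-t^{2n}P$ and $|\idty+S^n|^2=4-P$. So the normal operator $\idty+Y$ is invertible, and \eqref{eq:sum} shows that $Z_q/(nq)$ converges in norm to
\[
\Gamma=t^n(\idty+Y)^{-1}G(\idty+S^n),\qquad\text{where}\qquad |\Gamma|^2=t^{2n}(4-P)(4-t^{2n}P)^{-1}.
\]
Hence $\|\Gamma\|=t^n$. The limit along all $N$ is the same, because $\|\tau_{N+1}(Q)-\tau_N(Q)\|=\|[Q,U]\|\leq2$. Finally, $X=|Q|$ and $Q\Psi_0=0$ give
\[
\langle\Psi_0,\tau_N(X)\Psi_0\rangle\leq\|QU^N\Psi_0\|\leq\|\tau_N(Q)-Q\|,
\]
and so $v_U\leq t^n$.
\end{proof}

\end{document}
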